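# Global Optimality of a Riemannian ADMM for Orthogonal Dictionary Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\ell_1$ model of orthogonal dictionary learning, a basic problem of nonsmooth Riemannian optimization on which ADMM-type methods were only known to reach stationary points. For Bernoulli–Gaussian coefficients with any fixed sparsity rate and $O(n^3\log^4 n)$ samples, we prove that the Riemannian ADMM of Li, Ma and Srivastava, run in two phases with perturbed restarts, finds a *global* minimizer over the whole orthogonal group. It does so from every initial point, in time polynomial in $n$ and $\log(1/\epsilon)$. The proof rests on two landscape theorems. The $\ell_1$ model has superexponentially many spurious sharp local minimizers, and they survive a small amount of Moreau smoothing. When the smoothing parameter equals one, however, every local minimizer is global. Thus smoothing, introduced as a device for convergence analysis, removes a real obstruction to global optimality.

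## 1 Introduction

Nonsmooth optimization over matrix manifolds is used throughout machine learning and signal processing to find sparse structure in data. A central example is orthogonal dictionary learning (ODL). One observes $Y=DS\in\mathbb R^{n\times m}$, where $D$ is orthogonal and $S$ is sparse, and seeks the columns of $D$, called atoms, by solving
$$\min_X\ F_0(X):=\tfrac1m\|Y^\top X\|_1\quad\text{s.t.}\quad X\in\mathcal M:=\{X\in\mathbb R^{n\times n}:X^\top X=I\}.\tag{1}$$

The alternating direction method of multipliers (ADMM) suits (1) because it separates the $\ell_1$ norm from the constraint. The early methods SOC [9] and MADMM [8] came without convergence guarantees. Li, Ma and Srivastava [10] proposed a Riemannian ADMM (RADMM) for a general class of such problems, with (1) as a motivating application. RADMM replaces the nonsmooth term by its Moreau envelope, which turns (1) into
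$$\min_{X\in\mathcal M}\ F_\gamma(X):=\frac1m\min_Z\Big\{\|Z\|_1+\frac1{2\gamma}\|Y^\top X-Z\|^2\Big\}.\tag{2}$$
With $\gamma=O(\epsilon)$, it finds an $\epsilon$-stationary point in $O(\epsilon^{-4})$ iterations. Whether smoothing can be avoided was left open in [10].

Later work improved the rate and removed the smoothing. Yuan [19] obtained $O(\epsilon^{-3})$ with smoothing, and Deng et al. [3] obtained the same order without it. Si et al. [13] reached $O(\epsilon^{-2})$ under a compatibility condition between the manifold and the regularizer. All of these results concern stationarity. They do not say whether the point found has anything to do with $D$.

Recovery guarantees have followed a different route. Building on Spielman et al. [14], Sun, Qu and Wright [15] recovered one atom at a time from a problem of the form
$$\min_x\ \frac1m\sum_{i=1}^m h\big((Y^\top x)_i\big)\quad\text{s.t.}\quad\|x\|=1,$$
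with $h$ a smooth approximation of $|\cdot|$. Gilboa et al. [4] analyzed gradient descent on this problem, and Bai et al. [1] treated $h=|\cdot|$. Yet the experiment that motivates [15] is performed on the matrix problem (2), where a simple iteration appears to reach the same value from every initial point. Xue et al. [18] also compute over the orthogonal group, but restrict their recovery analysis to the sphere because the matrix case is much harder.

More is known over $\mathcal M$ for the $\ell_4$ objective of Zhai et al. [20]. Using rank-two test directions, Jin [7] recently proved that the only local maximizers of $\sum_{ij}X_{ij}^4$ on $\mathcal M$ are the signed permutations. This is the work closest to ours, and we use the same kind of directions. It concerns an entrywise polynomial that corresponds to infinitely many samples. The expectation of (2) is not an entrywise function, and we show that its landscape depends on $\gamma$. To our knowledge, neither the global landscape of (1) and (2) nor convergence of a local method to their global minimizers from arbitrary initial points has been established. Table 1 summarizes the comparison.

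| Work | Domain and loss | Guarantee | Samples |
|---|---|---|---|
| [10, 19, 3] | manifold, convex composite | $\epsilon$-stationary point | NA |
| [15] | sphere, $\log\cosh$ | recovery by rounding and deflation | $\tilde O(n^{5.5})$ |
| [1] | sphere, $\ell_1$ | recovery from $O(n\log n)$ runs | $\tilde O(n^4)$ |
| [7] | $\mathcal M$, $\ell_4$ | no spurious local optimum | infinite |
| This work | $\mathcal M$, $\ell_1$ and its envelope | global minimizer from every initial point | $\tilde O(n^3)$ |

*Table 1: Guarantees for local methods and landscapes in ODL, at a fixed sparsity rate.*

**Our contributions.** We work in the Bernoulli–Gaussian model of [1, 15], with any fixed rate $\theta\in(0,1)$.

1. For $\gamma=1$ and $m\ge Cn^3\log^2n$, every local minimizer of (2) is global and is close to $D$ up to a signed permutation. A quantitative strict saddle property holds away from these points (Theorem 1).
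2. This fails for (1), and for (2) with $\gamma\le c/n$. There are at least $n^{(6/7-o(1))n}$ inequivalent spurious local minimizers, however large $m$ is (Theorem 2).
3. For $m\ge Cn^3\log^4n$, RADMM with $\gamma=1$ followed by RADMM with $\gamma=0$ solves (1) to global optimality in polynomial time (Theorem 3). All atoms are recovered simultaneously and to arbitrary accuracy from a fixed sample.

Our constants grow exponentially in $1/\theta$, whereas those of [1, 15] grow polynomially. The results therefore address the regime of linear sparsity. The polynomial in our iteration bound has a large degree, which we have not optimized.

**Organizations.** Section 2 states the algorithm. Section 3 analyzes the landscapes of (1) and (2), and Section 4 proves convergence to a global minimizer. Section 5 concludes.

**Notation.** The symbols $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_*$ denote the Euclidean (Frobenius), spectral and nuclear norms. The columns of $X$ are $x_j$, and $\|X\|_{2,1}=\sum_j\|x_j\|$. The entrywise product is $\circ$, and $\operatorname{clip}$ is the entrywise projection onto $[-1,1]$. We write $\operatorname{sym}A=(A+A^\top)/2$ and $\operatorname{skew}A=(A-A^\top)/2$. Positive constants $c,C$ depend only on $\theta$ and may change from line to line. Finally,
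$$\mathcal D=\{D\Pi:\Pi\text{ a signed permutation matrix}\}.$$

## 2 A Two-Phase Riemannian ADMM

### 2.1 Basics on the orthogonal group

The tangent space at $X$ is $\mathrm T_X\mathcal M=\{V:\operatorname{sym}(X^\top V)=0\}$. The projection onto it is
$$\operatorname{Proj}_XG=G-X\operatorname{sym}(X^\top G)=\tfrac12(G-XG^\top X),$$
and $\operatorname{grad}F(X)=\operatorname{Proj}_X\nabla F(X)$. For $X,X'\in\mathcal M$ and $E=X-X'$, direct computation gives
$$\operatorname{sym}(X^\top E)=\tfrac12E^\top E,\qquad\|(\operatorname{Proj}_X-\operatorname{Proj}_{X'})G\|\le\|G\|_2\|E\|.\tag{3}$$

We use the polar retraction $\operatorname{Retr}_X(V)=(X+V)(I+V^\top V)^{-1/2}$. The singular values of $X+V$ are at least one, so this is the projection of $X+V$ onto the spectral unit ball. Hence, for all $X'\in\mathcal M$,
$$\|\operatorname{Retr}_X(V)-X'\|\le\|X+V-X'\|,\qquad\|\operatorname{Retr}_X(V)-X-V\|\le\tfrac12\|V\|^2.\tag{4}$$

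### 2.2 Our two-phase algorithm

Let $h_0=|\cdot|$ and let $h_\gamma$ be its Moreau envelope. Then $h_\gamma'(t)=\operatorname{clip}(t/\gamma)$ and $0\le h_0-h_\gamma\le\gamma/2$. RADMM [10] uses the augmented Lagrangian
$$\sum_{ij}h_\gamma(Z_{ij})+\langle\Lambda,Y^\top X-Z\rangle+\frac\rho2\|Y^\top X-Z\|^2.$$
It takes a Riemannian gradient step in $X$, minimizes over $Z$, and updates $\Lambda$. The last two steps ensure that
$$\Lambda^k_{ij}\in\partial h_\gamma(Z^k_{ij}),\qquad\rho(Y^\top X^k-Z^k)=\Lambda^k-\Lambda^{k-1}.\tag{5}$$
Eliminating $Z$ and writing the stepsize as $\eta/m$ gives
$$\begin{aligned}X^{k+1}&=\operatorname{Retr}_{X^k}\Big(-\frac\eta m\operatorname{Proj}_{X^k}\big(Y(2\Lambda^k-\Lambda^{k-1})\big)\Big),\\ \Lambda^{k+1}&=\operatorname{clip}\Big(\frac{\Lambda^k+\rho Y^\top X^{k+1}}{1+\rho\gamma}\Big).\end{aligned}\tag{6}$$

We start from $Z^0=Y^\top X^0$ and $\Lambda^{-1}=\Lambda^0=h_\gamma'(Z^0)$, where $h_0'=\operatorname{sign}$. Then (5) also holds for $k=0$. We denote the iterate $X^K$ by $\mathrm{RADMM}(X^0;\gamma,\rho,\eta,K)$.

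> **Algorithm 1: Two-phase RADMM**
>
> **Input:** $X\in\mathcal M$, tolerance $\epsilon$, radius $\delta$, integer $N$. Set $T=\lceil Nn\log n\rceil$.
>
> **Phase I.** Repeat the following trial until $T$ consecutive trials are rejected.
> 1. Draw $V$ uniformly from the ball of radius $T^{-4}$ in $\mathrm T_X\mathcal M$.
> 2. Compute $X'=\mathrm{RADMM}(\operatorname{Retr}_X(V);\,1,\,1,\,T^{-6},\,T^7)$.
> 3. If $F_1(X')\le F_1(X)-T^{-5}$, set $X\leftarrow X'$. Otherwise reject.
>
> **Phase II.** For $r=\delta,\delta/2,\delta/4,\dots$, while $r>\epsilon$, set
> $$X\leftarrow\mathrm{RADMM}\big(X;\,0,\,Nn/r,\,r/(Nn),\,N^2n\big).$$

A smooth phase followed by a nonsmooth refinement was used for problems on the sphere in [12, 15].

## 3 Landscape Analysis

The rest of the paper uses the following model.

**Assumption 1.** We have $m\ge n\ge2$ and $Y=DS$ with $D\in\mathcal M$. The entries of $S$ are independent copies of $bg$, where $b\sim\mathrm{Bernoulli}(\theta)$ and $g\sim\mathcal N(0,1)$ are independent and $\theta\in(0,1)$.

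The problems and the algorithm are equivariant under left multiplication by $D^\top$, so we take $D=I$. Let $s$ denote a column of $S$ and let $\hat{\mathbb E}$ denote the average over the $m$ columns. Then $F_\gamma(X)=\sum_jf_\gamma(x_j)$, where $f_\gamma(x)=\hat{\mathbb E}h_\gamma(s^\top x)$. The randomness of the data enters only through the next lemma.

**Lemma 1 (Concentration).** There is an absolute constant $C_0$ such that, with $\xi:=C_0\sqrt{n/m}\,\log m$, the following event $\mathcal E$ has probability at least $1-e^{-n}$. For every $x\in\mathbb R^n$, interval $\mathcal I$, unit vector $v$ and $\psi(t)\in\{t,|t|,t^2\}$,
$$\big|(\hat{\mathbb E}-\mathbb E)\,\mathbf 1\{s^\top x\in\mathcal I\}\,\psi(s^\top v)\big|\le\xi,\qquad\big\|(\hat{\mathbb E}-\mathbb E)\,s\operatorname{clip}(s)^\top\big\|_2\le\xi.$$

*Proof.* Put $\xi_0=C\sqrt{n/m}$. We use two standard facts, each valid with probability at least $1-e^{-n}/2$.

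- The vector $(s,\operatorname{clip}(s))$ has bounded sub-Gaussian norm. Hence its empirical second moment matrix is within $\xi_0$ of its mean in spectral norm [17, Remark 5.40].
- Intersections of three halfspaces form a class of VC dimension $O(n)$. Hence their empirical probabilities are uniformly within $\xi_0$ of their probabilities, by [16, Theorem 8.3.23] and the bounded differences inequality.

The first fact gives the second claim. For the first claim, it suffices to treat $\psi(t)=t_+^q$ with $q\in\{1,2\}$. Let $\tau^2=4\log m$. Integrating the second fact over level sets bounds the deviation of $\mathbf 1\{s^\top x\in\mathcal I\}\min\{(s^\top v)_+,\tau\}^q$ by $\tau^q\xi_0$.

The truncation error is at most $(s^\top v)^2-\min\{(s^\top v)^2,\tau^2\}$. Its mean is $O(1/m)$, because $\mathbb P(|s^\top v|>t)\le2e^{-t^2/2}$. By the bounds just proved, its empirical mean is at most $O(1/m)+(1+2\tau^2)\xi_0$. ∎

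From now on we work on $\mathcal E$ and assume $\xi\le1$. Then $\|Y\|_2^2\le2m$. In particular, if the entries of $\Lambda$ lie in $[-1,1]$, every column of $Y\Lambda/m$ has norm at most $2$.

### 3.1 The smoothed problem

Write $F=F_1$, $f=f_1$, $\bar F=\mathbb EF$ and $\bar f=\mathbb Ef$. Put
$$H(x)=\hat{\mathbb E}\,\mathbf 1\{|s^\top x|\le1\}\,ss^\top.$$
Then $\nabla f(x+v)-\nabla f(x)=\int_0^1H(x+tv)v\,dt$, and Lemma 1 gives $\|H(x)-\nabla^2\bar f(x)\|_2\le\xi$. Therefore $\nu:=\nabla f-\nabla\bar f$ satisfies
$$\nu(0)=0,\qquad\|\nu(x)-\nu(x')\|\le\xi\|x-x'\|,\qquad\big\|[\nu(e_1),\dots,\nu(e_n)]\big\|_2\le\xi.\tag{7}$$
For $V\in\mathrm T_X\mathcal M$, define
$$\mathcal H_X[V]=\sum_lv_l^\top H(x_l)v_l-\langle V^\top V,X^\top\nabla F(X)\rangle.$$
This is the Riemannian Hessian form whenever no entry of $Y^\top X$ equals $\pm1$.

We next compute the derivatives of $\bar f$. Conditioning on the Bernoulli variables gives $\bar f(x)=\mathbb E\phi(B)$, where $B=\sum_kb_kx_k^2$ and $\phi(t)=\mathbb Eh_1(\sqrt t\,g)$. Gaussian integration by parts yields
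$$2\phi'(t)=\mathbb P(|g|\le t^{-1/2}),\qquad2\phi''(t)=-c_0\kappa(t),\qquad\kappa(t):=(3t)^{-3/2}e^{3/2-1/(2t)},\tag{8}$$
with $c_0=(3/e)^{3/2}/\sqrt{2\pi}$. The function $\kappa$ increases from $\kappa(0)=0$ to $\kappa(1/3)=1$ and then decreases. Since $\phi''$ and $\phi'''$ are bounded, $\nabla^2\bar f$ is $C$-Lipschitz on the unit ball. On that ball we thus have
$$\|H(x)-H(x')\|_2\le2\xi+C\|x-x'\|.\tag{9}$$

For $X\in\mathcal M$, the matrix $P=X\circ X$ is doubly stochastic. Set $c_1=c_0\theta(1-\theta)$ and
$$B_l=\sum_kb_kP_{kl},\qquad a_l=2\theta\,\mathbb E\phi'(B_l),\qquad W_{kl}=\mathbb E\int_0^{P_{kl}}\kappa(B_l-b_kP_{kl}+t)\,dt.$$
Averaging over $b_k$ shows that $2\mathbb E[b_k\phi'(B_l)]=a_l-c_1W_{kl}$. Hence
$$\begin{aligned}\nabla\bar F(X)&=X\operatorname{diag}(a)-c_1\,X\circ W,\\ v^\top\nabla^2\bar f(x_l)v&=\sum_k(a_l-c_1W_{kl})v_k^2-2c_0\,\mathbb E\Big[\kappa(B_l)\Big(\sum_kb_kX_{kl}v_k\Big)^2\Big].\end{aligned}\tag{10}$$

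The following scalar inequalities are the reason for choosing $\gamma=1$.

**Lemma 2.** Let $p\in[0,1)$, $\bar p=1-p$ and $u\in[0,1]$. Put $t_0=\bar pu$, $t_1=t_0+p$, and
$$A=\int_{t_0}^{t_1}\kappa(t)\,dt,\qquad M=M(p,u)=(1-u)\sqrt{\kappa(t_1)}+u\sqrt{\kappa(t_0)}.$$

(a) If $p\le1/2$, then $2pM^2\ge1.04\,A$.

(b) If $1/2\le p\le3/4$, then $2pM^2\ge1.04\,\bar p$.

(c) If $p\ge3/4$, then $A\ge0.53$.

*Proof.* Let $\sigma=\sqrt\kappa$. Evaluating (8) gives
$$\sigma(\tfrac1{12})>0.29,\quad\sigma(\tfrac18)>0.59,\quad\sigma(0.15)>0.723,\quad\sigma(0.65)>0.87,\quad\sigma(1)>0.723.$$
If $t_0\ge0.15$, then $M\ge0.723$ by unimodality, so $2pM^2\ge1.04p$. This implies both (a) and (b).

Now let $t_0<0.15$ and $0\le z\le\min\{0.87,\sigma(t_1)\}$. We have $t_0(z-\sigma(t_0))\le z/12$. This is clear for $t_0\le1/12$. Otherwise it follows from $\sigma\ge z/3$ on $[1/12,1/8]$ and $\sigma\ge2z/3$ on $[1/8,0.15]$. Consequently,
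$$M\ge z-\frac{t_0}{\bar p}\big(z-\sigma(t_0)\big)\ge z\Big(1-\frac1{12\bar p}\Big).$$

In case (a), $t_1\le0.65$, so we may take $z=0.87\sigma^*$ with $\sigma^*=\max_{[t_0,t_1]}\sigma$. Then $M\ge0.725\sigma^*$, while $A\le p(\sigma^*)^2$.

In case (b), $t_1\in[1/2,p+0.15]$. Since $(\log\sigma)'=\frac1{4t^2}-\frac3{4t}\ge-\frac9{16}$, we may take $z=0.87e^{-\frac9{16}(p-1/2)}$. The resulting lower bound on $M\sqrt{p/\bar p}$ equals $0.725$ at $p=1/2$. It increases on $[1/2,3/4]$, because its logarithmic derivative is
$$-\frac9{16}+\frac1{2p}+\frac1{2\bar p}-\frac1{\bar p(12\bar p-1)}\ge-\frac9{16}+\frac23>0.$$

In case (c), $t_0\le1/4$ and $A\ge\int_{t_0}^{t_0+3/4}\kappa$. This integral is concave in $t_0\in[0,1/4]$. By (8), its endpoint values are $\mathbb P(|g|>2/\sqrt3)/c_0>0.536$ and $\mathbb P(1<|g|<2)/c_0>0.587$. ∎

With each entry $(i,j)$ we associate a tangent direction and a linear functional:
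$$V^{ij}=2\operatorname{Proj}_X(e_ie_j^\top)=e_ie_j^\top-x_je_i^\top X,\qquad\ell_{ij}(G)=\sum_{l\ne j}G_{il}+\sum_{k\ne i}G_{kj}.$$
With $y=X^\top e_i$, we have
$$(V^{ij})^\top V^{ij}=e_je_j^\top+yy^\top-X_{ij}(e_jy^\top+ye_j^\top),\qquad\langle G,V^{ij}\rangle=G_{ij}-x_j^\top Gy.$$
It follows that $\|V^{ij}\|^2=2(1-P_{ij})$ and
$$\mathcal H_X[V^{ij}]+X_{ij}\langle\operatorname{grad}F(X),V^{ij}\rangle=\sum_l(v^{ij}_l)^\top H(x_l)v^{ij}_l-\ell_{ij}\big(X\circ\nabla F(X)\big).\tag{11}$$
Let $-Q_{ij}$ denote the right side of (11) with $H$ and $\nabla F$ replaced by $\nabla^2\bar f$ and $\nabla\bar F$. A positive $Q_{ij}$ certifies a nonzero gradient or negative curvature of $\bar F$.

**Lemma 3 (Population curvature).** Fix $X\in\mathcal M$ and $(i,j)$. Write $p=P_{ij}$, $\bar p=1-p$ and $w=W_{ij}$. Then $cp\le w\le p$, and the following hold.

(a) If $p\ge3/4$, then $Q_{ij}\ge0.03\,c_1\bar p^2$.

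(b) If $p<3/4$ and $w$ is a largest entry of both its row and its column in $W$, then $Q_{ij}\ge cw$.

(c) If $p\le0.005$, then $Q_{ij}\ge c_1\big(2.01\,w-\ell_{ij}(P\circ W)\big)$.

*Proof.* The case $p=1$ is immediate. Otherwise write $B_j=b_ip+\bar pU$, where $U\in[0,1]$ has mean $\theta$ and is independent of $b_i$. Then $w=\mathbb E\int_{\bar pU}^{\bar pU+p}\kappa\le p$. With probability at least $\theta/2$ we have $U\ge\theta/2$, and then the upper half of the interval of integration lies in $[\theta/2,1]$. Thus $w\ge cp$.

Substitute (10) into the definition of $Q_{ij}$. The columns of $V^{ij}$ are $e_i-X_{ij}x_j$ for $l=j$, and $-X_{il}x_j$ for $l\ne j$. Their squared norms are $\bar p$ and $P_{il}$, so all terms containing the $a_l$ cancel. Keeping only row $i$ and column $j$ gives
$$\sum_{kl}W_{kl}(V^{ij}_{kl})^2\ge\bar p^2w+p\,\ell_{ij}(P\circ W).$$

The last term in (10) contributes a nonnegative amount to $Q_{ij}$ for every column. For column $j$, we have $\sum_kb_kX_{kj}V^{ij}_{kj}=X_{ij}\bar p(b_i-U)$. Its contribution is therefore
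$$2c_1p\bar p^2\,\mathbb E\Big[\frac{(1-U)^2\kappa(\bar pU+p)}{1-\theta}+\frac{U^2\kappa(\bar pU)}\theta\Big]\ge2c_1p\bar p^2\,\mathbb EM(p,U)^2,$$
by the Cauchy–Schwarz inequality. Altogether,
$$Q_{ij}/c_1\ge\bar p^2\big(w+2p\,\mathbb EM(p,U)^2\big)-\bar p\,\ell_{ij}(P\circ W).\tag{12}$$

For (a), use $w\ge0.53$ and $\ell_{ij}(P\circ W)\le2\bar p^2\le\bar p/2$.

For (b), put $w'=\min\{w,\bar p\}\ge w/4$. Then $\ell_{ij}(P\circ W)\le2\bar pw'$, while Lemma 2 gives $w+2p\,\mathbb EM^2\ge2.04w'$. Hence $Q_{ij}\ge0.04c_1\bar p^2w'\ge cw$.

For (c), use Lemma 2(a) and $2.04\cdot0.995^2>2.01$. ∎

We now pass to finite samples. The bound (7) on the error in a single test (11) loses a factor $\sqrt n$. We avoid this loss by averaging many tests.

**Theorem 1.** Let $\delta\in(0,1)$ and $\mu=c\delta^4/n$, with $c$ sufficiently small. Suppose $\xi\le\mu/4$, which holds when $m\ge C(\theta,\delta)\,n^3\log^2n$. On $\mathcal E$, the following hold.

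(a) If $\operatorname{dist}(X,\mathcal D)\ge\delta$, then either $\|\operatorname{grad}F_1(X)\|>\mu$, or $\mathcal H_X[V]<-\mu$ for some unit $V\in\mathrm T_X\mathcal M$.

(b) If $\delta$ is small enough in terms of $\theta$, every local minimizer of $F_1$ on $\mathcal M$ is global. It is unique up to signed permutations of its columns and lies within $\delta$ of $\mathcal D$.

*Proof.* Suppose (a) fails at $X$. Put $\varepsilon=n\mu$ and $\Xi=[\nu(x_1),\dots,\nu(x_n)]$. By (11),
$$Q_{ij}\le4\mu(1-P_{ij})-X_{ij}\langle\operatorname{grad}F(X),V^{ij}\rangle-\ell_{ij}(X\circ\Xi).\tag{13}$$

*Step 1: There are no entries of intermediate size.* By (7), the right side of (13) is at most $C\sqrt n\mu\le C\varepsilon$. Call an entry *large* if $P_{ij}\ge3/4$. By Lemma 3(a), large entries satisfy $1-P_{ij}\le C\sqrt\varepsilon$.

Among the other entries, take one that maximizes $W_{ij}$. If it shares a row or a column with a large entry, then $W_{ij}\le P_{ij}\le C\sqrt\varepsilon$. Otherwise Lemma 3(b) gives $W_{ij}\le C\varepsilon$. Since $P\le CW$ entrywise, every entry that is not large has $P_{ij}\le C\sqrt\varepsilon\le0.005$.

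Large entries occupy distinct rows and columns. Signed permutations of columns are symmetries of $F$, so we may assume that the large entries are $X_{jj}>0$ for $j\in J$. Define
$$\tau_j=1-P_{jj},\qquad d=|J^c|+\sum_{j\in J}\tau_j,\qquad\Sigma=\sum_{j\in J}\tau_j^2+\sum_{i,j\in J^c}P_{ij}^2.$$
Since $\|x_j-e_j\|^2\le2\tau_j$ for $j\in J$, we have $d\ge\delta^2/2$.

The sum of $P_{ij}^2$ over all entries that are not large is at most $2\Sigma$. Each column in $J^c$ contributes at least $1/n$ to this sum, so $|J^c|\le2n\Sigma$. Also $(\sum_J\tau_j)^2\le n\Sigma$. One of the two terms defining $d$ is at least $d/2$, and therefore
$$\Sigma\ge\delta^2d/(8n).\tag{14}$$

*Step 2: The averaged curvature.* Set $\omega_{jj}=100$ for $j\in J$, $\omega_{ij}=P_{ij}$ for $i,j\in J^c$, and $\omega_{ij}=0$ otherwise. Because $P$ is doubly stochastic and $0\le W\le P$ entrywise,
$$\sum_{i,j\in J^c}P_{ij}\,\ell_{ij}(P\circ W)\le2\sum_{i,j\in J^c}P_{ij}W_{ij}+2\sum_{j\in J}\tau_j^2.$$
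Lemma 3(a) and (c) now give
$$\sum_{ij}\omega_{ij}Q_{ij}\ge c_1\Big(\sum_{j\in J}\tau_j^2+0.01\sum_{i,j\in J^c}P_{ij}W_{ij}\Big)\ge c\Sigma.\tag{15}$$

*Step 3: The averaged error.* We sum the three terms on the right of (13) with the weights $\omega$. The first contributes at most $C\mu d$.

The second contributes $-2\langle\operatorname{grad}F(X),\omega\circ X\rangle$. The gradient is orthogonal to each $x_je_j^\top$. Hence, for $j\in J$, we may replace column $j$ of $\omega\circ X$ by $100X_{jj}(e_j-x_j)$. The contribution is thus at most $C\mu\sqrt d$.

The third contributes $-\langle\Gamma,\Xi\rangle$, where
$$\Gamma_{kl}=\Big(\sum_j\omega_{kj}+\sum_i\omega_{il}-2\omega_{kl}\Big)X_{kl}.$$
We have $|\Gamma_{kl}|\le200|X_{kl}|$, and the $J\times J$ block of $\Gamma$ is $200(X_{JJ}-\operatorname{Diag}X_{JJ})$. In particular, column $l\in J$ of $\Gamma$ has norm at most $200\sqrt{\tau_l}$. By (7), replacing $\Xi$ with $\Xi^0=[\nu(e_1),\dots,\nu(e_n)]$ changes $\langle\Gamma,\Xi\rangle$ by at most $C\xi d$.

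Write $\Gamma=200\operatorname{skew}(X_{JJ})+\Gamma'$, padding with zeros. Outside $J\times J$, the matrix $\Gamma'$ is supported on $|J^c|$ rows and $|J^c|$ columns, each of norm at most $200$. On $J\times J$ it equals
$$200\big[(I-\operatorname{Diag}X_{JJ})-(I-\operatorname{sym}X_{JJ})\big].$$
Both matrices in parentheses are positive semidefinite with trace at most $\sum_J\tau_j$. Hence $\|\Gamma'\|_*\le Cd$. Since $\|\Xi^0\|_2\le\xi$, we obtain
$$|\langle\Gamma,\Xi\rangle|\le C\xi d+C\xi\sqrt n\,\|\operatorname{skew}X_{JJ}\|.$$

It remains to bound the skew part. Let $w_0=\int_0^1\kappa$, and let $I_J$ be the coordinate projector onto $J$. For $j\in J$ we have $|X_{jj}W_{jj}-w_0|\le2\tau_j$, and every other entry satisfies $|X_{ij}W_{ij}|\le P_{ij}$. So $\|X\circ W-w_0I_J\|\le C\sqrt\Sigma$. Now use (10) and $\|\operatorname{skew}(X^\top\nabla F(X))\|=\|\operatorname{grad}F(X)\|\le\mu$ to get
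$$c_1w_0\|\operatorname{skew}X_{JJ}\|\le c_1w_0\|\operatorname{skew}(X^\top I_J)\|\le\mu+\xi\sqrt n+C\sqrt\Sigma.$$

Combining these estimates with (15) yields
$$\Sigma\le C\big(\mu d+\mu\sqrt d+n\mu^2+\mu\sqrt{n\Sigma}\big).$$
Absorbing the last term and using $d\ge\delta^2/2$, we find $\Sigma\le C\varepsilon d/(\delta^2n)$. This contradicts (14) when $\varepsilon=c\delta^4$ with $c$ small, and proves (a).

*Step 4: Proof of (b).* At a critical point $X$, (3) and (9) give, for unit tangent $V$,
$$F(\operatorname{Retr}_X(tV))\le F(X)+\tfrac{t^2}2\big(\mathcal H_X[V]+2\xi\big)+o(t^2).$$
By (a), every local minimizer therefore lies within $\delta$ of $\mathcal D$. By symmetry, it suffices to show that at most one critical point lies within $\delta$ of $I$.

Let $X,X'$ be two such points, and put $E=X-X'$ and $\pi_1=\mathbb P(|g|>1)$. We have $\nabla\bar F(I)=\theta(1-\pi_1)I$, and $\nabla F$ is $2$-Lipschitz. So criticality, (3) and (7) imply
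$$\langle\nabla F(X)-\nabla F(X'),E\rangle\le\tfrac12\big(\|\nabla F(X)\|_2+\|\nabla F(X')\|_2\big)\|E\|^2\le\big(\theta(1-\pi_1)+\xi+2\delta\big)\|E\|^2.$$

On the other hand, $\nabla^2\bar f(e_l)$ is diagonal and positive semidefinite, with $k$-th entry $\theta(1-\theta\pi_1)$ for $k\ne l$. Also $|E_{ll}|\le\delta\|Ee_l\|$, because $Ee_l\perp x_l+x_l'$. The same inner product is thus at least $(\theta(1-\theta\pi_1)-\xi-C\delta)\|E\|^2$. For small $\delta$, this forces $E=0$. ∎

### 3.2 The unsmoothed problem

Let $X_7$ be the circulant matrix with first row $\frac12(-1,1,1,0,1,0,0)$, a classical weighing matrix. It is orthogonal. The supports of any two of its rows, and of any two of its columns, share exactly two indices.

**Lemma 4 (Rigidity).** The only tangent vector at $X_7$ that vanishes wherever $X_7$ vanishes is zero.

*Proof.* Write such a vector as $V=X_7\circ(t_{ij})$. Both $X_7^\top V$ and $VX_7^\top$ are skew-symmetric. If rows $i,k$ and columns $j,l$ meet in four nonzero entries, this gives
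$$t_{ij}+t_{il}=t_{kj}+t_{kl},\qquad t_{ij}+t_{kj}=t_{il}+t_{kl}.$$
Hence $t_{ij}=t_{kl}$ and $t_{il}=t_{kj}$.

Apply this to rows $i,i+e$ and columns $i+e,i+2e$ modulo $7$, for $e\in\{1,2,4\}$. We get $t_{i,i+e}=t_{i+e,i+2e}$ and $t_{i,i+2e}=t_{i+e,i+e}$. The first relation makes $t$ constant on each of the three nonzero off-diagonals. The second identifies all three constants with the entries of the main diagonal. So $V$ is a multiple of $X_7$, and tangency forces $V=0$. ∎

Let $\mathcal T\supseteq\mathcal D$ be the set of matrices
$$D\,\Pi_1\operatorname{diag}(X_7,\dots,X_7,I)\,\Pi_2,$$
with any number of blocks $X_7$, including none, and signed permutations $\Pi_1,\Pi_2$. Local optimality of the true dictionary is a familiar phenomenon [5]. We show that every point of $\mathcal T$ shares it.

**Lemma 5 (Sharpness).** There are constants $\alpha>0$ and $0<r_0\le\min\{\alpha,1/5\}$, depending only on $\theta$, with the following property. If $\xi\le c$, $X_*\in\mathcal T$, $X\in\mathcal M$ and $\|X-X_*\|\le r_0$, then
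$$F_0(X)-F_0(X_*)\ge2\alpha\|X-X_*\|_{2,1}.$$

*Proof.* For a unit vector $x$, we have $\mathbb Ef_0(x)=\sqrt{2/\pi}\,\mathbb E\sqrt B$. The inequality $\sqrt B\ge B+B(1-B)/2$ gives
$$\mathbb Ef_0(x)\ge\sqrt{2/\pi}\,\Big(\theta+\tfrac12\theta(1-\theta)(1-\|x\|_4^4)\Big),\tag{16}$$
with equality at coordinate vectors.

Let $x$ be a column of $X_*$. It has at most four nonzero entries, all of equal magnitude. By symmetry, $\mathbb E[\operatorname{sign}(s^\top x)s]=\beta x$ with $\beta\in[0,1]$. For any $v$, let $v^{\rm off}$ be its part outside the support of $x$. Independence and (16) give
$$\mathbb E\big[\mathbf 1\{s^\top x=0\}|s^\top v|\big]\ge(1-\theta)^4\,\mathbb E|s^\top v^{\rm off}|\ge c\|v^{\rm off}\|.$$
Convexity of $|\cdot|$ and Lemma 1 now yield
$$f_0(x+v)-f_0(x)\ge\beta x^\top v+c\|v^{\rm off}\|-3\xi\|v\|.$$
Sum this over the columns of $\Delta=X-X_*$, for which $x^\top v=-\|v\|^2/2$. We obtain
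$$F_0(X)-F_0(X_*)\ge c\|\Delta^{\rm off}\|_{2,1}-3\xi\|\Delta\|_{2,1}-\tfrac12\|\Delta\|^2.$$

By Lemma 4, every $7\times7$ matrix $E$ satisfies $\|E\|\le C(\|E^{\rm off}\|+\|\operatorname{sym}(X_7^\top E)\|)$. The analogous bound for a $1\times1$ block is trivial. Undo the permutations and apply these bounds to the diagonal blocks of $\Delta$, using $\operatorname{sym}(X_*^\top\Delta)=-\Delta^\top\Delta/2$. This gives
$$\|\Delta\|_{2,1}\le C\big(\|\Delta^{\rm off}\|_{2,1}+\|\Delta\|^2\big).$$
Hence $F_0(X)-F_0(X_*)\ge(c-3\xi-C\|\Delta\|)\|\Delta\|_{2,1}$, as required. ∎

**Theorem 2.** On $\mathcal E$, the following hold.

(a) If $\xi\le c/n$, the set of global minimizers of (1) is exactly $\mathcal D$.

(b) Suppose $n\ge7$ and $\xi\le c$, which holds when $m\ge Cn\log^2n$. Every $X_*\in\mathcal T\setminus\mathcal D$ is a sharp local minimizer of (1) that is not global. These points form at least $n^{(6/7-o(1))n}$ classes under signed permutations of columns. For $0<\gamma\le c/n$, each of them is within $r_0$ of its own nonglobal local minimizer of (2).

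*Proof.* (a) Since $|F_0-\mathbb EF_0|\le n\xi$, (16) shows that a global minimizer satisfies $\sum_j(1-\max_iP_{ij})\le Cn\xi$. It therefore lies within $r_0$ of $\mathcal D$, and Lemma 5 places it in $\mathcal D$. Finally, $F_0$ is constant on $\mathcal D$.

(b) Sharp local minimality is Lemma 5. Suppose $X_*$ has $q\ge1$ blocks. Then $7q$ of its columns satisfy $\|x\|_4^4=1/4$, and the others are distinct atoms up to sign. By (16),
$$F_0(X_*)-F_0(D)\ge7q(c-2\xi)\ge c'>0.$$
For $q=\lfloor n/7\rfloor$, different partitions of the rows into blocks give different classes. Their number is
$$\frac{n!}{(7!)^q\,q!\,(n-7q)!}=n^{(6/7-o(1))n}.$$

Finally, $0\le F_0-F_\gamma\le n\gamma/2$. By Lemma 5, a minimizer of $F_\gamma$ over the closed $r_0$-ball about $X_*$ is within $n\gamma/(4\alpha)$ of $X_*$. For $\gamma\le c/n$ it is interior to the ball, and its value is at least $F_0(X_*)-n\gamma/2>F_\gamma(D)$. The balls are disjoint, because distinct points of $\mathcal T$ are at least $1/2$ apart. ∎

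When $7$ divides $n$, the spurious minimizers with $n/7$ blocks recover no atom. Each of their columns makes an angle of at least $60^\circ$ with every atom.

## 4 Convergence Analysis

Fix $\delta=r_0/2$ and let $\mu=c/n$ be the corresponding value from Theorem 1. In this section, $N$ is sufficiently large in terms of $\theta$, and we assume
$$\xi\le1/(NT).\tag{17}$$
This holds when $m\ge Cn^3\log^4n$, and it implies all the bounds on $\xi$ used below.

Write $u(X)=\operatorname{grad}F_1(X)$ and $L=4\sqrt n$. The gradient $\nabla F$ is $2$-Lipschitz and has norm at most $2\sqrt n$. Hence (3) gives, for $X,X'\in\mathcal M$,
$$\|u(X)-u(X')\|\le L\|X-X'\|,\qquad F(X')\le F(X)+\langle u(X),X'-X\rangle+L\|X'-X\|^2.\tag{18}$$

We first show that the multiplier tracks the gradient in Phase I.

**Lemma 6 (Descent).** Let $\gamma=\rho=1$ and $\eta L\le c$. With $u_k=u(X^k)$, the iterates (6) satisfy
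$$\|X^{k+1}-X^k+\eta u_k\|\le CL\eta^2\|u_k\|,\qquad\|X^{k+1}-X^k\|\le2\eta\|u_k\|,$$
$$F(X^{k+1})\le F(X^k)-\tfrac\eta2\|u_k\|^2.$$

*Proof.* Let $\bar\Lambda^k=\operatorname{clip}(Y^\top X^k)$, so that $\nabla F(X^k)=Y\bar\Lambda^k/m$. Put $d_k=\|\Lambda^{k-1}-\bar\Lambda^k\|/\sqrt m$.

The map $\Lambda\mapsto\operatorname{clip}((\Lambda+Y^\top X^k)/2)$ is $\frac12$-Lipschitz, fixes $\bar\Lambda^k$, and sends $\Lambda^{k-1}$ to $\Lambda^k$. Thus $\|\Lambda^k-\bar\Lambda^k\|/\sqrt m\le d_k/2$. It follows that the tangent step in (6) differs from $-\eta u_k$ by at most $4\eta d_k$, and that
$$d_{k+1}\le d_k/2+2\|X^{k+1}-X^k\|.$$

We claim that $d_k\le16\eta\|u_k\|$. This holds for $k=0$, since $d_0=0$. If it holds for $k$, then $\|X^{k+1}-X^k\|\le2\eta\|u_k\|$ by (4), and
$$\|u_{k+1}\|\ge(1-2\eta L)\|u_k\|\ge\tfrac34\|u_k\|.\tag{19}$$
Hence $d_{k+1}\le12\eta\|u_k\|\le16\eta\|u_{k+1}\|$, proving the claim. The remaining inequalities follow from (4) and (18). ∎

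The next lemma adapts the coupling argument of Jin et al. [6]; see [2] for perturbed gradient descent on manifolds. Here the approximate continuity (9) replaces a Lipschitz Hessian.

**Lemma 7 (Progress in Phase I).** If $\operatorname{dist}(\bar X,\mathcal D)\ge\delta$, a trial from $\bar X$ is accepted with probability at least $1/2$.

*Proof.* Put $\eta=T^{-6}$, $K=T^7$, $R=T^{-3/2}$ and $z=\|u(\bar X)\|$. Note that $L/\sqrt T\to0$ as $N\to\infty$, uniformly in $n$. By (18), the perturbation increases $F$ by at most $zT^{-4}+LT^{-8}$.

Suppose first that $z\ge T^{-2}$. Then $\|u_0\|\ge z/2$, and (19) gives $\|u_k\|\ge z/4$ for $k\le1/(4\eta L)$. The run decreases $F$ by at least $z^2/(128L)$. For large $N$, this exceeds $T^{-5}+zT^{-4}+LT^{-8}$, so the trial is accepted.

Now suppose that $z<T^{-2}\le\mu$. Call a perturbation $V$ *stuck* if its whole run stays within $R$ of $\bar X$. If $V$ is not stuck, then $R/2\le2\eta\sum_{k<K}\|u_k\|$. By Cauchy–Schwarz and Lemma 6, the run decreases $F$ by at least $R^2/(32\eta K)=T^{-4}/32$, and the trial is accepted. It remains to bound the probability of being stuck.

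Let $\mathsf H$ be the self-adjoint operator of the quadratic form $E\mapsto\mathcal H_{\bar X}[\operatorname{Proj}_{\bar X}E]$. Its norm is at most $L$. By Theorem 1, its least eigenvalue is $-\lambda<-\mu$, with a unit tangent eigenvector $V_*$. We claim that, for $X,X'$ within $R$ of $\bar X$ and $E=X-X'$,
$$\|u(X)-u(X')-\mathsf HE\|\le\beta\|E\|,\qquad\beta:=C(\xi+LR+z).\tag{20}$$

To see this, write $\Psi(X)=\operatorname{sym}(X^\top\nabla F(X))$. The component of $u(X)-u(X')$ normal at $X$ is $(\operatorname{Proj}_X-\operatorname{Proj}_{X'})u(X')$, whose norm is at most $(z+LR)\|E\|$. The tangent component is
$$\operatorname{Proj}_X\big(\nabla F(X)-\nabla F(X')-E\Psi(X')\big).$$
By (9), replacing each column of the gradient difference with $H(\bar x_l)Ee_l$ costs at most $(2\xi+CR)\|E\|$ in total. Next replace $\Psi(X')$, $\operatorname{Proj}_X$ and $E$ with $\Psi(\bar X)$, $\operatorname{Proj}_{\bar X}$ and $\operatorname{Proj}_{\bar X}E$. By (3), this costs at most $CLR\|E\|$. The resulting expression is $\mathsf HE$, which proves (20). By (17), we have $\beta T\le1/10$ for large $N$.

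Suppose that $V$ and $V+tV_*$ are both stuck, with $t\ge T^{-5}$. Let $E_k$ be the difference of their runs. By (4), $\|E_0-tV_*\|\le T^{-8}$. Both runs have $\|u_k\|\le z+LR$, and $L\eta\le t$. So Lemma 6 and (20), with the constant in $\beta$ large enough, give
$$\|E_{k+1}-(I-\eta\mathsf H)E_k\|\le\eta\beta(\|E_k\|+t).$$

Let $q=1+\eta\lambda$, which is the operator norm of $I-\eta\mathsf H$. We claim that $\|E_k-q^ktV_*\|\le q^kt/2$ for $k\le K$. Indeed, if this holds at all earlier indices, then
$$\|E_k-q^ktV_*\|\le q^kT^{-8}+\sum_{j<k}q^{k-1-j}\,\eta\beta\cdot\tfrac52q^jt\le q^kt\big(T^{-3}+\tfrac52\beta T\big)\le q^kt/2.$$
Consequently $2R\ge\|E_K\|\ge\frac12T^{-5}e^{\mu T/2}$. This is impossible for large $N$, because $\mu T\ge cN\log n$.

Thus the stuck set meets each line parallel to $V_*$ in a set of length at most $T^{-5}$. The tangent space has dimension $d\le n^2$, and the ratio of the volumes of the unit balls in dimensions $d-1$ and $d$ is at most $\sqrt d$. The probability of being stuck is therefore at most $nT^{-5}/T^{-4}\le1/2$. ∎

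For Phase II we turn sharpness into a geometric rate, as was done for Riemannian subgradient methods in [11]. An extra term in the potential cancels the extrapolation of the multiplier.

**Lemma 8 (Contraction in Phase II).** Let $X_*\in\mathcal T$ and $\|X^0-X_*\|\le r\le\delta$. Run (6) with $\gamma=0$, $\eta=1/\rho=r/(Nn)$ and $K=N^2n$. Then $\|X^K-X_*\|\le r/2$.

*Proof.* Put
$$G^k=Y\Lambda^k/m,\qquad\Delta_k=X^k-X_*,\qquad U_k=\operatorname{Proj}_{X^k}\Delta_k=-\operatorname{Proj}_{X^k}X_*.$$
The columns of $G^k$ have norm at most $2$. So (3) and (4) give
$$\|U_{k+1}-U_k\|\le\|X^{k+1}-X^k\|\le6\eta\sqrt n.$$

By (5), the entries of $Y^\top X^k-Z^k$ are at most $2\eta$ in magnitude, and $\Lambda^k_{ij}Z^k_{ij}=|Z^k_{ij}|$. Hence $\langle G^k,X^k\rangle\ge F_0(X^k)-4n\eta$. Also $\langle G^k,X_*\rangle\le F_0(X_*)$. Moreover, by (3),
$$|\langle G^k,\Delta_k-U_k\rangle|=\tfrac12|\langle G^k,X^k\Delta_k^\top\Delta_k\rangle|\le\|\Delta_k\|\,\|\Delta_k\|_{2,1}.$$
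Lemma 5 therefore yields $\langle G^k,U_k\rangle\ge\alpha\|\Delta_k\|-4n\eta$ whenever $\|\Delta_k\|\le2r\le r_0$.

By (4),
$$\|\Delta_{k+1}\|^2\le\|\Delta_k\|^2-2\eta\langle2G^k-G^{k-1},U_k\rangle+36n\eta^2.$$
Define $\Phi_k=\|\Delta_k\|^2+2\eta\langle G^{k-1},U_k\rangle$. If $\|\Delta_k\|\le2r$, then
$$\begin{aligned}\Phi_{k+1}-\Phi_k&\le-2\eta\langle G^k,U_k\rangle+2\eta\langle G^k,U_{k+1}-U_k\rangle+36n\eta^2\\&\le-2\alpha\eta\|\Delta_k\|+68n\eta^2.\end{aligned}$$
For large $N$, we thus have three facts:

- every step has length at most $r/8$;
- $\big|\Phi_k-\|\Delta_k\|^2\big|\le r^2/100$ when $\|\Delta_k\|\le3r$;
- $\Phi_{k+1}\le\Phi_k-\alpha\eta r/8$ when $r/8\le\|\Delta_k\|\le2r$.

Consider a maximal interval of indices on which $\|\Delta_k\|\ge r/8$. It starts either at $k=0$ or at an index with $\|\Delta_k\|\le r/4$. By induction, $\Phi_k$ decreases along the interval, and $\|\Delta_k\|^2$ never exceeds its starting value by more than $r^2/50$.

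An interval starting at $0$ cannot reach $K$, because $K\alpha\eta r/8=N\alpha r^2/8>2r^2$. On every other interval, $\|\Delta_k\|^2\le r^2/16+r^2/50<r^2/4$. ∎

Lemma 8 applies equally to the spurious points of $\mathcal T$. Each of them attracts the unsmoothed iteration of Phase II from a ball whose radius does not depend on $n$ or $m$. So Phase I cannot be omitted from a guarantee for arbitrary initial points. With both phases we obtain our main result.

**Theorem 3.** For every $\theta\in(0,1)$, there are constants $\delta$, $N$ and $C$ with the following property. Suppose Assumption 1 holds and $m\ge Cn^3\log^4n$. With probability at least $1-e^{-n}$ over the data:

(a) The global minimizers of (1) are exactly the matrices $D\Pi$, with $\Pi$ a signed permutation.

(b) For every initial point and every $\epsilon\in(0,1)$, Algorithm 1 stops after
$$O\big(n^{14}\log^{13}n+n\log(1/\epsilon)\big)$$
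iterations of (6). With probability at least $1-e^{-n}$ over its perturbations, its output is within distance $\epsilon$ of a global minimizer of (1).

*Proof.* Choose $\delta$ and $N$ as above, and then $C$ so that (17) holds. We work on $\mathcal E$. Part (a) is Theorem 2(a).

Since $0\le F_1\le2n$, Phase I accepts at most $2nT^5$ trials. It therefore performs at most $(2nT^5+1)T$ trials, each with $T^7$ iterations.

Consider the initial point or any accepted point, and suppose it is at distance at least $\delta$ from $\mathcal D$. By Lemma 7, the conditional probability that Phase I stops there is at most $2^{-T}$. Hence Phase I ends within $\delta$ of $\mathcal D$, except with probability at most $(2nT^5+1)2^{-T}\le e^{-n}$.

By Lemma 8, each stage of Phase II then halves the bound on the distance to the same point of $\mathcal D$. There are at most $\lceil\log_2(1/\epsilon)\rceil$ stages, each with $N^2n$ iterations. ∎

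Each iteration requires $O(mn^2)$ arithmetic operations and one $n\times n$ polar decomposition.

## 5 Conclusion

We showed that a Riemannian ADMM solves the $\ell_1$ model of orthogonal dictionary learning to global optimality over the whole orthogonal group. Moreau smoothing at the scale of the nonzero coefficients eliminates all spurious local minimizers, and the unsmoothed iteration then converges geometrically to the exact dictionary. It remains open to determine the full range of $\gamma$ with a benign landscape, to treat rates $\theta$ that vanish with $n$, and to decide whether a random initial point can replace the perturbations.

## References

[1] Y. Bai, Q. Jiang, J. Sun. Subgradient descent learns orthogonal dictionaries. *ICLR*, 2019.

[2] C. Criscitiello, N. Boumal. Efficiently escaping saddle points on manifolds. *NeurIPS*, 2019.

[3] K. Deng, J. Jin, J. Hu, H. Wang. Adaptive Riemannian ADMM for nonsmooth optimization: optimal complexity without smoothing. arXiv:2510.18617, 2025.

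[4] D. Gilboa, S. Buchanan, J. Wright. Efficient dictionary learning with gradient descent. *ICML*, 2019.

[5] R. Gribonval, K. Schnass. Dictionary identification—sparse matrix-factorization via $\ell_1$-minimization. *IEEE Trans. Inf. Theory*, 56, 2010.

[6] C. Jin, P. Netrapalli, R. Ge, S. M. Kakade, M. I. Jordan. On nonconvex optimization for machine learning: gradients, stochasticity, and saddle points. *J. ACM*, 68, 2021.

[7] D. Jin. Local maxima of the entrywise $\ell_4$ norm on the orthogonal group. arXiv:2607.12431, 2026.

[8] A. Kovnatsky, K. Glashoff, M. M. Bronstein. MADMM: a generic algorithm for non-smooth optimization on manifolds. *ECCV*, 2016.

[9] R. Lai, S. Osher. A splitting method for orthogonality constrained problems. *J. Sci. Comput.*, 58, 2014.

[10] J. Li, S. Ma, T. Srivastava. A Riemannian ADMM. arXiv:2211.02163, 2022.

[11] X. Li, S. Chen, Z. Deng, Q. Qu, Z. Zhu, A. M.-C. So. Weakly convex optimization over Stiefel manifold using Riemannian subgradient-type methods. *SIAM J. Optim.*, 31, 2021.

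[12] Q. Qu, X. Li, Z. Zhu. A nonconvex approach for exact and efficient multichannel sparse blind deconvolution. *NeurIPS*, 2019.

[13] W. Si, Z. Deng, W. Huang. A single-loop Riemannian ADMM with $O(\varepsilon^{-2})$ iteration complexity. arXiv:2612.03301, 2026.

[14] D. A. Spielman, H. Wang, J. Wright. Exact recovery of sparsely-used dictionaries. *COLT*, 2012.

[15] J. Sun, Q. Qu, J. Wright. Complete dictionary recovery over the sphere I and II. *IEEE Trans. Inf. Theory*, 63, 2017.

[16] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[17] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012.

[18] Y. Xue, V. Lau, S. Cai. Efficient sparse coding using hierarchical Riemannian pursuit. arXiv:2104.10314, 2021.

[19] G. Yuan. ADMM for nonsmooth composite optimization under orthogonality constraints. arXiv:2405.15129, 2024.

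[20] Y. Zhai, Z. Yang, Z. Liao, J. Wright, Y. Ma. Complete dictionary learning via $\ell^4$-norm maximization over the orthogonal group. *J. Mach. Learn. Res.*, 21, 2020.
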